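\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thma}{\textbf{Theorem A}}
\newtheorem*{thmb}{\textbf{Theorem B}}
\numberwithin{equation}{section}

\def\Q{\mathcal{Q}}
\def\LL{\mathcal{L}}
\def\cost{\operatorname{cost}}
\def\init{\operatorname{in}}
\def\ga{\mathsf{a}}
\def\gb{\mathsf{b}}
\def\gc{\mathsf{c}}
\def\gd{\mathsf{d}}

\begin{document}

\title{Domains with arbitrary intermediate growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, up to a fixed stretched exponential factor, the absence of zero divisors puts no restriction on the growth of an algebra: for every non-decreasing submultiplicative function $f$ there is a finitely generated complex domain whose growth is equivalent to $f(n)\exp(n^{0.77})$. This determines exactly which functions absorbing this factor are growth functions of domains.

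As an application, we obtain a domain whose growth is not equivalent to that of any group.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an algebra over a field $F$, generated by a finite-dimensional subspace $V\ni 1$. Its growth function is $g_A(n)=\dim_F V^n$. Write $f\preceq g$ if $f(n)\leq Cg(Cn)$ for some $C$ and all $n$, and $f\sim g$ if $f\preceq g\preceq f$. The $\sim$-class of $g_A$ is independent of $V$; see \cite{KL}.

Every growth function is non-decreasing and submultiplicative. Up to a polynomial factor there is no other restriction \cite{SB}, and Bell and Zelmanov \cite{BZ} found an exact description. Greenfeld and Zelmanov \cite{GZ} showed that nil algebras are almost as flexible. All of these constructions control the growth by making many products vanish.

Much less is known about domains. The standard examples of intermediate growth are enveloping algebras of Lie algebras \cite{Smith} and group algebras of orderable groups \cite{GM,BE2}. Using the former, Greenfeld and Zelmanov \cite[Theorem~C]{GZ} found domains whose growth is below $\exp(n^{3/4+\varepsilon})$ infinitely often and above a given subexponential function infinitely often. They also pointed out that the growth of domains resembles the growth of groups. For groups, Bartholdi and Erschler \cite{BE1,BE2} realized all sufficiently regular functions above $\exp(n^\alpha)$, where:
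$$ \alpha=\frac{\log 2}{\log\lambda_0}\approx 0.7674,\qquad \lambda_0^3-\lambda_0^2-2\lambda_0-4=0. $$
Kassabov and Pak \cite{KP} constructed groups of oscillating growth, and Zheng \cite{Zheng} realized every subadditive sublinear function above $n^\alpha$, up to a multiplicative constant, as the logarithm of a growth function.

Our main result realizes \emph{every} growth function by a domain, up to one fixed factor, with no regularity assumption and no loss in the exponent. Throughout, $F$ is a field of characteristic $\neq 2$ containing an element $q\neq 0$ which is not a root of unity, and an element $t$ which is transcendental over the subfield $F_0$ generated by $q$. For example, $F$ can be $\mathbb{Q}(t)$ or any uncountable field of characteristic $\neq 2$.

\begin{thma}[{Arbitrary growth: Domains}]
Let $\alpha<\beta<1$ and let $f\colon\mathbb{N}\rightarrow[1,\infty)$ be non-decreasing and submultiplicative. Then there exists a finitely generated domain $A$ over $F$ such that:
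$$ g_A(n)\sim f(n)\cdot\exp(n^\beta). $$
Moreover, $A$ can be taken to be connected graded and generated in degree one.
\end{thma}

\begin{cor}\label{char}
Let $g$ be a non-decreasing positive function such that $g(n)\exp(n^\beta)\preceq g(n)$ for some $\beta>\alpha$. The following are equivalent:
\begin{itemize}
\item $g$ is equivalent to the growth of a finitely generated domain over $F$;
\item $g$ is equivalent to the growth of a finitely generated algebra;
\item $g$ is equivalent to a non-decreasing submultiplicative function.
\end{itemize}
\end{cor}

In particular, the growth of a domain can nearly stop for a long time and then abruptly resume. A classical covering argument forbids this in a group, so the resemblance between the two classes has a limit.

\begin{thmb}[{Domains versus groups}]
There exists a finitely generated domain of intermediate growth over $F$ whose growth function is not equivalent to the growth function of any finitely generated group.
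\end{thmb}

The same example shows that the small tripling lemma of additive combinatorics fails for subspaces of division rings (Remark \ref{tripling}).

The construction rests on a substitute for a vanishing product. In the quantum plane $xy=qyx$, consider:
$$ p=1+y+\cdots+y^{\ell-1},\qquad z=(1-y)^M, $$
with $\ell$ much larger than $M$. For $r\leq M$ the polynomial $zp^r=(1-y)^{M-r}(1-y^\ell)^r$ has few terms. But $zp^{M+1}$ involves all of $1,y,\dots,y^{\ell-1}$, and these can be separated by conjugating with many powers of $x$. Thus a large supply of monomials in $x$ yields a large supply of monomials in $y$, but only after a delay $M$. We chain infinitely many such steps. To do so with finitely many generators, we index the variables by vertices of Schreier graphs of the Grigorchuk group, and keep non-commuting variables far apart. This last device, and the use of inverted orbits to estimate its price, come from the work on groups in \cite{BE1,KP,Zheng}.

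Some error factor is needed in the graded statement, because of Smoktunowicz's gap theorem \cite{Smok}. We do not know whether $\exp(\sqrt n)$ suffices, and we do not settle whether there are domains of super-polynomial growth slower than $\exp(\sqrt n)$.

\textit{Conventions}. From now on logarithms are to base $2$.

\section{Schreier graphs of the Grigorchuk group}

Let $X_j=\{0,1\}^j$ be the $j$-th level of the binary tree. The \textit{sibling} of a vertex is obtained by changing its last letter. The first Grigorchuk group $G=\left<\ga,\gb,\gc,\gd\right>$ acts on the tree from the right. The generator $\ga$ changes the first letter. Each of $\gb,\gc,\gd$ changes at most one letter, the one following the first $0$; whether it does so depends only on the generator and on the number of leading $1$'s modulo $3$. Let $\Xi$ be the orbit of the ray $1^\infty$. We use the following known facts.

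\begin{itemize}
\item[(G1)] Ignoring loops and multiple edges, the Schreier graph on $X_j$ is a path with endpoints $1^j$ and $1^{j-1}0$, and the one on $\Xi$ is a half-line \cite{BG}.
\item[(G2)] The element $(\ga\gb)^2$ fixes the first letter and changes the second letter of every word. Its normal closure $H$ has finite index. For $h\in H$, the automorphisms $(h,1),(1,h)$, which act as $h$ on one of the two maximal subtrees and trivially on the other, lie in $H$ \cite[Chapter~VIII]{dlH}.
\item[(G3)] For any word $s_1\cdots s_n$ in the generators, there are $O(n^\alpha)$ rays $\xi$ such that $\xi s_1\cdots s_i=1^\infty$ for some $0\leq i\leq n$ \cite[\S4]{BE1}. Hence, uniformly in $j$, only $O(n^\alpha)$ vertices of $X_j$ are taken to $1^j$ by a prefix of the word.
\item[(G4)] There is a left-orderable group $\widetilde G$ of growth $\exp(O(n^\alpha\log n))$, with four generators, and an epimorphism $\widetilde G\rightarrow G$ taking them to $\ga,\gb,\gc,\gd$. This is Grigorchuk's torsion-free group; see \cite{GM}, \cite[\S5]{BE1} and \cite[\S2]{BE2}.
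\end{itemize}

For $j\geq 6$ and $v\in X_5$, let $S_j^v\subseteq X_j$ consist of the vertices ending with $v$. Put $S_j=S_j^{11111}$.

\begin{lem}\label{graph}
Let $j\geq 6$.
\begin{enumerate}
\item A vertex of $X_j$ ending with $11$ and a vertex ending with $10$ are at distance at least $2^{j-2}-1$.
\item Every edge leaving $S_j$ joins $1^{j-6}011111$ to $1^{j-6}001111$.
\item There is an absolute integer $C_G\geq 4$ such that for every $v\in X_5$ we have $S_j^vg=S_j$ for some $g\in G$ of length at most $C_G^j$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The last letter can change only at a vertex beginning with $1^{j-2}0$. So along a path between our two vertices the penultimate letter changes too, and this happens only at a vertex beginning with $1^{j-3}0$. Thus the prefix of length $j-2$ visits both endpoints of $X_{j-2}$.

(2) If a generator changes one of the last five letters of a vertex of $S_j$, then the first $0$ of this vertex is in position $j-5$.

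(3) By (G2) and induction on the length, $H$ is transitive on the words of a given length with a given first letter. For $u\in X_i$ and $h\in H$, let $h_u\in H$ act as $h$ below $u$ and trivially elsewhere. The two endomorphisms in (G2) of the finitely generated group $H$ are Lipschitz, so $|h_u|\leq C^{i+1}|h|$ for a constant $C$.

If $v$ begins with $0$, first apply $((\ga\gb)^2)_u$ for all $u\in X_{j-6}$. In either case we now have a set containing exactly one descendant of each $u\in X_{j-5}$, and this descendant begins with $u1$. Move it to $u11111$ by an element $h_u$, with $h$ taken from a fixed finite set. The total length is exponentially bounded in $j$.
\end{proof}

\section{Wreath products acting on quantum affine spaces}\label{construction}

\subsection{The parameters}
The input is a sequence of \textit{stages} $k=0,1,2,\dots$. Stage $k$ has four positive integer parameters $j_k,K_k,b_k,M_k$. The levels $j_k\geq 6$ are multiples of $3$, non-decreasing and unbounded. Divide the positive integers, which we call \textit{types}, into consecutive intervals of lengths $K_0,K_1,\dots$, and assign the $k$-th interval to stage $k$. Put:
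$$ m_k=K_0+\cdots+K_k,\qquad \omega_k=M_k+m_k(2C_G)^{j_k},\qquad \ell_k=2^{b_k}+\omega_kM_k. $$
For a type $m$ of stage $k$ we write $j(m),b(m),M(m),\ell(m)$ for $j_k,b_k,M_k,\ell_k$. Let $N_m=2^{b(1)+\cdots+b(m-1)}$.

\subsection{The coefficient ring}
Take a variable $y_{m,x}$ for each type $m$ and each $x\in X_{j(m)}$. We say that $y_{m',x'}$ is \textit{linked} to $y_{m,x}$ if:
\begin{itemize}
\item the stage of $m'$ precedes the stage of $m$, and $j(m)-j(m')\in\{0,3\}$; and
\item $x'$ is the sibling of the prefix of $x$ of length $j(m')$.
\end{itemize}
In this case we impose the relation:
$$ y_{m',x'}\,y_{m,x}=q^{N_{m'}}\,y_{m,x}\,y_{m',x'}. $$
All other pairs of variables commute. The variables of types $\leq\mu$ generate a quantum affine space $\Q_\mu$ over $F$. It is a domain with a basis of ordered monomials, and monomials multiply by adding exponents, up to a power of $q$. Sending the variables of type $\mu+1$ to zero gives homomorphisms $\Q_{\mu+1}\rightarrow\Q_\mu$. Their inverse limit $\Q$ is a domain.

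If $y_{m',x'}$ is linked to $y_{m,x}$ and $x\in S_{j(m)}$, then $x'$ ends with $10$. Hence the variables $y_{m,x}$ with $x\in S_{j(m)}$ all commute. Let:
$$ z_m(Y)=(1-Y)^{M(m)},\qquad p_m(Y)=1+Y+\cdots+Y^{\ell(m)-1}. $$
These polynomials have constant term $1$, so we obtain commuting elements of $\Q$:
$$ z=\prod_m\prod_{x\in S_{j(m)}}z_m(t^my_{m,x}),\qquad p=\prod_m\prod_{x\in S_{j(m)}}p_m(t^my_{m,x}). $$

\subsection{The algebra}
Let $\left<\theta\right>$ and $\left<\iota_\xi\right>$, $\xi\in\Xi$, be infinite cyclic groups and put:
$$ \Gamma=\left<\theta\right>\times\Big(\bigoplus_{\xi\in\Xi}\left<\iota_\xi\right>\rtimes\widetilde G\Big),\qquad g\iota_\xi g^{-1}=\iota_{\xi g^{-1}}. $$
This group acts on the tree through $G$. It acts on $\Q$ by automorphisms as follows: $g(y_{m,x})=y_{m,xg^{-1}}$ for $g\in\widetilde G$; $\theta$ multiplies each variable by $-1$; and $\iota_\xi$ multiplies $y_{m,x}$ by $t^{-1}$ if $x$ is the sibling of a prefix of $\xi$, and fixes it otherwise.

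Being an extension of left-orderable groups, $\Gamma$ is left-orderable, so it has the unique product property. Therefore the skew group ring $\Q\rtimes\Gamma$ is a domain. Let $\Sigma$ consist of $\theta$, $\iota=\iota_{1^\infty}$, the four generators of $\widetilde G$, and the inverses of these elements. Let $y_*=y_{1,1^{j_0}}$. Our domain is:
$$ A=F\left<\,p,\ sz\ \big|\ s\in\Sigma\cup\{y_*\}\,\right>\subseteq\Q\rtimes\Gamma, $$
and $V$ is the span of $1$ and the displayed generators.

Consider a word in $\Sigma$ with product $\gamma$. As it is read, each vertex $x\in X_j$ travels from $x$ to $x\gamma$. Let $\nu(x)$ be the number of letters $\iota$, minus the number of letters $\iota^{-1}$, which are read while $x$ is at $1^{j-1}0$. Let $\epsilon=\pm1$ be the parity of the number of letters $\theta^{\pm1}$. By the definition of the action:
\begin{equation}\label{conj}
\gamma(zp^r)=\prod_m\ \prod_{x:\ x\gamma\in S_{j(m)}}(z_mp_m^r)\big(\epsilon\, t^{m-\nu(x)}y_{m,x}\big).
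\end{equation}

\section{Bounding the growth from above}

The next proposition says that the size $b_k$ of stage $k$ has no effect on the growth before radius $M_k$.

\begin{prop}\label{upper}
Let $n\geq 2$ and $k\geq 1$, and suppose that $M_i\geq n$ for all $i\geq k$. Let $J$ be the least multiple of $3$ with $2^J\geq 16n$. Suppose that there are $\mu$ types of level at most $J$, and that $M(m)\leq M^*$ for these types. Then, with an absolute implied constant:
$$ \log g_A(n)\leq\sum_{i<k}2^{j_i}K_i\log\big(n(\ell_i+M_i)+1\big)+O\big(n^\alpha\log^2n+\mu n^\alpha\log(nM^*)\big). $$
\end{prop}

\begin{proof}
A product of at most $n$ generators has the form:
$$ p^{r_0}(s_1zp^{r_1})\cdots(s_hzp^{r_h})=p^{r_0}\cdot u\cdot\gamma_h. $$
Here $\gamma_i$ is the product of those of $s_1,\dots,s_i$ which lie in $\Sigma$, and $u\in\Q$ is the ordered product of the elements $\gamma_i(zp^{r_i})$, each preceded by $\gamma_i(y_*)$ if $s_i=y_*$. By (G1), (G3) and (G4) there are $\exp(O(n^\alpha\log n))$ possibilities for $(r_0,\gamma_h)$. Indeed, the $\iota$-part of $\gamma_h$ is supported on $O(n^\alpha)$ of the $O(n)$ rays within distance $n$ of $1^\infty$, with exponents in $[-n,n]$.

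Call $x\in X_j$ \textit{present} at time $i\in[1,h]$ if $x\gamma_i\in S_j$. Call it a \textit{resident} if it is present at all times, and a \textit{visitor} if it is present at some times but not all. Only the variables of residents and visitors occur in the factors of $u$. By Lemma \ref{graph}(2), the prefix of length $j-6$ of a visitor passes through $1^{j-6}$. So by (G3) each level has $O(n^\alpha)$ visitors.

Call a variable which occurs \textit{inert} if its stage is at least $k$ and its vertex is a resident or has level greater than $J$. An inert variable commutes with every variable which occurs. For residents this holds because the vertices of linked variables are never present simultaneously. If one of two linked variables has level greater than $J$, then both have level at least $J$. If both occurred, the vertex of the earlier one would end with $10$ at one time and with $11$ at another, contradicting Lemma \ref{graph}(1). For the same two reasons, the vertex $x\in X_j$ of an inert variable is never at $1^{j-1}0$ when a letter $\iota^{\pm1}$ is read, so $\nu(x)=0$ throughout.

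Thus $u=u_1u_2$, where $u_2$ is a polynomial in the non-inert variables and $u_1$ is the product, over the inert variables, of the polynomials:
$$ z_m(Y)^{e_1}p_m(Y)^{e_2}z_m(-Y)^{e_3}p_m(-Y)^{e_4},\qquad Y=t^my_{m,x}. $$
The \textit{record} $(e_1,\dots,e_4)\in[0,n]^4$ of $x$ counts the factors $z$ and $p$ which are read while $x$ is present, for each value of $\epsilon$. All residents have the same record, and the set of residents is determined by $\gamma_h$ and the set of visitors. Each level $j\leq J+3$ has $O(n)$ vertices. Hence there are $\exp(O(n^\alpha\log^2n))$ possibilities for the visitors of all these levels together with their records.

The deeper levels carry no further information. Let $j\geq J+3$ be a multiple of $3$ and put $L=J-3$, so that $2^L-1>n$. By (G1), every vertex within distance $n$ of the edge in Lemma \ref{graph}(2) has the form:
$$ v\,1^{j-6-L}\,0\,\delta\,1111,\qquad v\in X_L\setminus\{1^{L-1}0\},\quad\delta\in\{0,1\}. $$
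It lies in $S_j$ if and only if $\delta=1$, and the action of the generators on the pair $(v,\delta)$ does not depend on $j$. So the visitors of level $j$ and their records are determined by those of level $J+3$.

Having fixed these data, and with them $u_1$, we count the monomials which may occur in $u_2$. A variable of stage $i<k$ has exponent at most $n(\ell_i+M_i)$. Every other non-inert variable belongs to a visitor of level at most $J$, so there are $O(\mu n^\alpha)$ of them. For such a variable we have $r_i\leq n\leq M(m)$, whence:
$$ (z_mp_m^{r_i})(Y)=(1-Y)^{M(m)-r_i}(1-Y^{\ell(m)})^{r_i}. $$
Its exponent in a monomial of $u_2$ is therefore $e\ell(m)+e'$ with $0\leq e\leq n$ and $0\leq e'\leq nM^*$. Multiplying these counts bounds the size of a spanning set of $V^n$ as claimed.
\end{proof}

\section{Bounding the growth from below}

Let $\Q^0$ be the $F_0$-algebra generated by the variables. Call a product of generators of $A$ \textit{closed} if its $\Gamma$-component is trivial. The image in $\Q_\mu$ of a closed product $w$ of length $n$ is a non-zero Laurent polynomial in $t$ with coefficients in $\Q^0$. Let $\init(w)\in\Q^0$ be the coefficient of the lowest power of $t$. By \eqref{conj}, this is independent of $\mu$ for $\mu>n$. Since $\Q^0$ is a domain, $\init(w)$ can be computed factor by factor.

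Let $\LL(n)$ be the $F_0$-span of the elements $\init(w)$, for closed $w$ of length at most $n$. Laurent polynomials whose lowest coefficients are independent over $F_0$ are independent over $F_0(t)$, and remain so over $F$. Hence:
$$ \LL(n)\LL(n')\subseteq\LL(n+n'),\qquad \dim_{F_0}\LL(n)\leq g_A(n). $$

For a finite set $Z$ of variables, its \textit{box} is the set of monomials in $Z$ in which each $y_{m,x}$ has exponent less than $2^{b(m)}$. Let $\cost(Z)$ be the least $n$ such that $\LL(n)$ contains the box of $Z$ multiplied by some fixed monomial. The cost of a disjoint union is at most the sum of the costs. Let $Z_k^v$ be the set of variables of stage $k$ with vertices in $S_{j_k}^v$, and put:
$$ c_k=\max_{v\in X_5}\cost(Z_k^v),\qquad T_k=\sum_{i<k}2^{j_i}K_ib_i. $$
Whenever these costs are finite, we get:
\begin{equation}\label{lower}
\log g_A\big(32(c_0+\cdots+c_{k-1})\big)\geq T_k.
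\end{equation}

For a word $g$ in $\Sigma$, let $[g]\in A$ be obtained by replacing each letter $s$ by $sz$. If $g$ is a word in the generators of $\widetilde G$ with $xg=1^{j_0}$, then $\init([g]\,y_*z\,[g^{-1}])=y_{1,x}$. So $c_0<\infty$ provided that $K_0=1$, which we assume from now on.

\begin{lem}\label{opening}
Let $m$ be a type of stage $k$ and let $v\in X_5$. Then $\LL(\omega_k)$ contains an element:
$$ \Big(\prod_{x\in S_{j_k}^v}P_x(y_{m,x})\Big)\cdot u, $$
where $u$ is a monomial, and each $P_x\in F_0[Y]$ has degree less than $(M_k+2)\ell_k$ and has a non-zero coefficient at $Y^e$ for all $\omega_kM_k\leq e<\ell_k$.
\end{lem}

\begin{proof}
Drop the index $k$. For each $x\in S_j^v$ choose a word $g_x$ of length less than $2^j$ in the generators of $\widetilde G$ with $xg_x=1^{j-1}0$. Let $h$ be the concatenation of the blocks $g_x\iota^mg_x^{-1}$, and let $g$ be a word given by Lemma \ref{graph}(3). The product:
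$$ w=[hg\theta]\cdot p^{M+1}\cdot[\theta^{-1}g^{-1}h^{-1}] $$
is closed, and its length is at most $M+3+2C_G^j+2^{j-4}(2^{j+1}+m)\leq\omega$.

We compute $\init(w)$ using \eqref{conj}. A factor in the variable $y_{m',x'}$ contributes $1$ if $m'>\nu(x')$, and a non-zero multiple of a monomial if $m'<\nu(x')$. While a power $\iota^{\pm m}$ is being read, the vertices whose $\nu$ changes are at positions ending with $0$, so they do not appear in \eqref{conj}. Hence in each factor which does appear, $\nu(x')$ is a non-negative multiple of $m$. In particular, $m'\neq\nu(x')$ if $m'<m$.

On level $j$ the block of $x$ changes only $\nu(x)$. On a deeper level it changes $\nu$ only at one descendant of the sibling of $x$. So on these levels $\nu(x')\in\{0,m\}$, and $m'>\nu(x')$ if $m'>m$.

It follows that the only factors not contributing monomials are those in the variables $y_{m,x}$, $x\in S_j^v$, at the times when $\nu(x)=m$. For each such $x$, exactly one of these factors has $\epsilon=-1$, namely $(z_mp_m^{M+1})(-y_{m,x})$. The others equal $z_m(y_{m,x})$. Moving the monomials to the right multiplies the arguments by powers of $q$. We obtain an element of the required shape, with:
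$$ P_x(Y)=W_x(Y)\cdot\frac{(1-(-\lambda Y)^\ell)^{M+1}}{1+\lambda Y},\qquad W_x(Y)=\prod_i(1-\lambda_iY)^M. $$
Here $\lambda,\lambda_i$ are powers of $q$, and $\deg W_x\leq\omega M<\ell$. This gives the degree bound. For $\omega M\leq e<\ell$ the coefficient of $Y^e$ is:
$$ (-\lambda)^eW_x(-1/\lambda)=(-\lambda)^e\prod_i(1+\lambda_i/\lambda)^M, $$
which is non-zero because $-1$ is not a power of $q$.
\end{proof}

We now separate the monomials of these polynomials by means of earlier variables. It will be important that the factor below is $K_k+1$, rather than $2K_k$.

\begin{prop}\label{extraction}
Let $I$ be a set of stages $i<k$ with $j_i\geq j_k-3$, and suppose that:
\begin{equation}\label{capacity}
\sum_{i\in I}K_i(b_i-1)\geq\log\big((M_k+2)\ell_k\big).
\end{equation}
Then $c_k\leq(K_k+1)\bar c+K_k\omega_k$, where $\bar c=\sum_{i\in I}2^{j_k-j_i}c_i$.
\end{prop}

\begin{proof}
Fix $v$ and write $K=K_k$, $S=S_{j_k}^v$. For $x\in S$, let $Z(x)$ consist of the variables of stages in $I$ which are linked to the stage-$k$ variables at $x$. It contains one variable of each type of these stages. Distinct vertices of $S$ have distinct prefixes of length $j_k-3$, so the sets $Z(x)$ are disjoint. Their union $Z$ consists of $2^{j_k-j_i}$ of the sets $Z_i^{v'}$ for each $i\in I$. Hence there is a monomial $u$ such that $uy^a\in\LL(\bar c)$ for every monomial $y^a$ in the box of $Z$.

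Let $h$ be the exponent vector on $Z$ whose entry at $y_{m,x'}$ is $2^{b(m)-1}$. Take any exponent vectors $a_1,\dots,a_K$ on $Z$ with $0\leq a_i<h$ in each coordinate, and put $a_0=a_{K+1}=0$. Then each $y^{h+a_i-a_{i-1}}$ is in the box of $Z$. Let $U_1,\dots,U_K$ be the elements given by Lemma \ref{opening} for the $K$ types of stage $k$. The product:
$$ \big(uy^{h+a_1-a_0}\big)\,U_1\,\big(uy^{h+a_2-a_1}\big)\,U_2\cdots U_K\,\big(uy^{h+a_{K+1}-a_K}\big) $$
lies in $\LL((K+1)\bar c+K\omega_k)$.

Move all the monomial factors to the right. The total exponent of those standing to the left of $U_i$ is $a_i$ plus a fixed vector. Up to a non-zero scalar we therefore get:
$$ \Big(\prod_{i=1}^K\prod_{x\in S}P_{i,x}\big(\lambda_{i,x}\,\chi_x(a_i)\,y_{m_{k-1}+i,x}\big)\Big)\cdot u', $$
where the monomial $u'$ and the non-zero scalars $\lambda_{i,x}$ do not depend on the $a_i$, and:
$$ \chi_x(a)=\prod_{y_{m,x'}\in Z(x)}q^{N_m\,a(m,x')}. $$
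By the choice of the numbers $N_m$, distinct restrictions of $a$ to $Z(x)$ give distinct values of $\chi_x(a)$. By \eqref{capacity} there are more than $\deg P_{i,x}$ such values, and they can be chosen independently for all pairs $(i,x)$.

By the Vandermonde determinant, if $\chi$ takes more than $\deg P$ values then the span of the polynomials $P(\chi Y)$ contains every monomial occurring in $P$. Thus $\LL((K+1)\bar c+K\omega_k)$ contains the product with $u'$ of every monomial in $Z_k^v$ whose exponents lie in $[\omega_kM_k,\ell_k)$. This interval has length $2^{b_k}$, and the claim follows.
\end{proof}

\section{Growth of domains}

Fix $f$ and $\beta$ as in Theorem A. The function $\varphi(n)=\log f(n)+n^\beta$ is increasing and subadditive, and $2^{\varphi(n)}\sim f(n)\exp(n^\beta)$. If $\lim\varphi(n)/n>0$ then a free algebra has the required growth, so assume that $\varphi(n)/n\rightarrow 0$.

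\subsection{Reduction to a sequence of radii}
Let $\Lambda=2^{11}$ and let $R_0$ be large, with $\varphi(R_0)\leq R_0$. Given $R_i$, put $\Phi_i=\varphi(R_i)$ and $\sigma_i=\Phi_i/R_i$, and let $R_{i+1}$ be the least integer $n>R_i$ with $\varphi(n)\leq\sigma_in/\Lambda$. Then:
\begin{equation}\label{radii}
R_{i+1}\geq\Lambda R_i,\qquad \frac{\sigma_i}{2\Lambda}\leq\sigma_{i+1}\leq\frac{\sigma_i}{\Lambda},\qquad R_i^\beta\leq\Phi_i\leq R_i,\qquad \Phi_{i+1}-\Phi_i\geq R_i^\beta.
\end{equation}

\begin{lem}\label{interpolation}
Let $\psi\geq 0$ be non-decreasing and subadditive. Suppose that for some integer $D$ and all $i\gg1$ we have $\psi(R_i)\leq\Phi_i+R_i^\beta$ and $\psi(DR_i)\geq\Phi_i$. Then $2^\psi\sim2^\varphi$.
\end{lem}

\begin{proof}
For $n\leq n'$ we have $\psi(n')\leq 2\frac{n'}{n}\psi(n)$, and likewise for $\varphi$. Let $R_i\leq n<R_{i+1}$ with $i\gg1$.

If $4\Lambda n<R_{i+1}$, then $\psi(n)\leq4\sigma_in\leq\varphi(4\Lambda n)$ by the minimality of $R_{i+1}$. Otherwise:
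$$ \psi(n)\leq\Phi_{i+1}+R_{i+1}^\beta\leq\varphi(4R_{i+1})\leq\varphi(16\Lambda n). $$

Conversely, let $N=8\Lambda Dn$. If $N\geq DR_{i+1}$, then $\psi(N)\geq\Phi_{i+1}\geq\varphi(n)$. Otherwise $\psi(N)\geq\sigma_{i+1}N/(2D)\geq2\sigma_in\geq\varphi(n)$.
\end{proof}

\subsection{Choosing the parameters}
Fix an integer $E>4/(\beta-\alpha)$. For large $T$, let $\jmath(T)$ be the least multiple $j$ of $3$ with $2^j\geq(\log T)^E$. Start with:
$$ j_0=\jmath(\Phi_0),\qquad K_0=M_0=1,\qquad b_0=\lceil\Phi_0/2^{j_0}\rceil. $$
Suppose that the stages before $k\geq1$, and hence $T_k\geq\Phi_0$, have been defined. We say that $k$ belongs to \textit{phase} $i$ if $\Phi_i\leq T_k<\Phi_{i+1}$. In this case put:
$$ M_k=R_i,\qquad j_k=\jmath(T_k),\qquad w_k=2^{j_k},\qquad L_k=\lceil\log T_k\rceil,\qquad \rho_k=\Phi_{i+1}-T_k. $$
If $k$ is the first stage of its phase, let $I_k$ consist of all earlier stages of level at least $j_k-3$. Otherwise let $I_k=\{k-1\}$. Put:
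$$ B_k=\sum_{k'\in I_k}K_{k'}b_{k'},\qquad b_k^*=\lfloor(1-L_k^{-2})B_k\rfloor. $$
\begin{itemize}
\item If $\rho_k>w_kL_k^2b_k^*$, call $k$ \textit{full} and set $K_k=L_k^2$, $b_k=b_k^*$.
\item Otherwise call $k$ \textit{final} and set $K_k=\lceil\rho_k/(w_kb_k^*)\rceil$, $b_k=\lceil\rho_k/(w_kK_k)\rceil$.
\end{itemize}
In both cases $K_k\leq L_k^2$ and $b_k\leq b_k^*$. A full stage is followed by a stage of the same phase. After a final stage we have $0\leq T_{k+1}-\Phi_{i+1}<w_kK_k$.

\begin{lem}\label{parameters}
If $R_0$ is large enough, then the recursion is well defined, and the following hold for all $k\geq 1$, with implied constants depending only on $\beta$.
\begin{enumerate}
\item $j_k\leq j_{k-1}+3$ and $T_k/2\leq w_kB_k\leq8T_k$. Also $B_k\leq(1+2L_k^{-2})b_k^*$, and $T_{k+1}\geq2T_k$ if $k$ is full.
\item $m_k=O(L_k^3)$, $\log M_k=O(L_k)$ and $\omega_k\leq M_k+L_k^{O(1)}$.
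\item Every phase $i$ is finite and non-empty, and its first stage $k$ satisfies $T_k\leq\Phi_i+(\log R_i)^{O(1)}$.
\item Proposition \ref{extraction} applies to $k$ with $I=I_k$.
\end{enumerate}
\end{lem}

\begin{proof}
All $T_k\geq R_0^\beta$ are large, and $w_k=O(L_k^E)$. We use repeatedly that $\jmath(T')\leq\jmath(T)+3$ whenever $T$ is large and $T'/T=O(\log^2T')$.

(1) We argue by induction on $k$. We have $T_1\leq2\Phi_0$, and for $1\leq k'<k$ the inductive hypothesis gives $T_{k'+1}\leq9L_{k'}^2T_{k'}$. Hence every stage $k'<k$ with $T_{k'+1}>T_k/2$ has level at least $j_k-3$. This applies in particular to $k'=k-1$. So all stages in $I_k$ have level at least $j_k-3$, and $w_kB_k\leq8T_k$.

If $k$ is first in its phase, then $I_k$ contains all the stages $k'$ just mentioned, and these contribute at least $T_k/2$ to $T_k$. Otherwise $k-1$ is full and contributes at least $T_k/2$ by itself. Thus $w_kB_k\geq T_k/2$. It follows that $B_k\geq T_k/L_k^{O(1)}$, which gives the bound on $B_k/b_k^*$; in particular $b_k^*\geq B_k/2>0$. If $k$ is full, then $T_{k+1}-T_k\geq L_k^2T_k/4\geq T_k$.

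(2) If $k$ is in phase $i$, then $M_k^\beta=R_i^\beta\leq T_k$. So $\log M_k$ and $i$ are $O(L_k)$. Each phase has at most one final stage, and full stages at least double $T_k$. Hence $k=O(L_k)$, and the other two estimates follow.

(3) The first $T_k$ which is at least $\Phi_i$ exceeds it by at most $(\log\Phi_i)^{O(1)}$. By \eqref{radii} this is less than $\Phi_{i+1}-\Phi_i$. Finiteness is clear, since the integers $T_k$ increase.

(4) The left side of \eqref{capacity} is at least $B_k-m_k$, and by (2) the right side is at most $b_k+O(L_k)$. Finally, $B_k-b_k\geq B_k/L_k^2\geq T_k/L_k^{O(1)}$, which exceeds $m_k+O(L_k)$.
\end{proof}

Let $A$ be the domain of Section \ref{construction} with these parameters. Let $C_i$ be the sum of the costs $c_k$ of all stages preceding phase $i$, including stage $0$.

\begin{lem}\label{costs}
The ratios $C_i/R_i$ are bounded.
\end{lem}

\begin{proof}
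Fix a phase $i$ and let $k$ range over its stages. Put:
$$ \bar c_k=\sum_{k'\in I_k}2^{j_k-j_{k'}}c_{k'},\qquad \kappa_k=\frac{\bar c_k+\omega_k}{w_kB_k}. $$
By Proposition \ref{extraction}:
\begin{equation}\label{ck}
c_k\leq(K_k+1)\,w_kB_k\,\kappa_k.
\end{equation}
For the first stage of the phase, $\kappa_k\leq16C_i/\Phi_i+2\omega_k/T_k$. If $k$ is full, then $I_{k+1}=\{k\}$, so:
$$ \kappa_{k+1}=\frac{c_k}{w_kK_kb_k}+\frac{\omega_{k+1}}{w_{k+1}B_{k+1}}\leq\big(1+4L_k^{-2}\big)\kappa_k+\frac{2\omega_{k+1}}{T_{k+1}}. $$
Within the phase $T_k$ at least doubles at each step, so $L_k$ strictly increases. For large $R_0$ it follows that $\prod_k(1+4L_k^{-2})\leq2$ and, by Lemma \ref{parameters}(2):
$$ \sum_k\frac{\omega_k}{T_k}\leq\frac{2R_i}{\Phi_i}+1\leq\frac{3R_i}{\Phi_i}. $$
Hence $\kappa_k\leq32(C_i+R_i)/\Phi_i$ throughout the phase, however long it is.

For a full stage, $(K_k+1)w_kB_k\leq4(T_{k+1}-T_k)$, and these quantities sum to at most $4\Phi_{i+1}$. For the final stage:
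$$ (K_k+1)w_kB_k\leq2\rho_k+2w_kB_k\leq2\rho_k+16T_k\leq16\Phi_{i+1}. $$
Summing \eqref{ck} over the phase gives $C_{i+1}\leq641(C_i+R_i)\Phi_{i+1}/\Phi_i$. By \eqref{radii}, $\Phi_{i+1}/\Phi_i\leq R_{i+1}/(\Lambda R_i)$. Therefore:
$$ \frac{C_{i+1}}{R_{i+1}}\leq\frac12\Big(\frac{C_i}{R_i}+1\Big), $$
and $C_0=c_0$ is finite.
\end{proof}

\subsection{Realizing growth functions}

\begin{proof}[{Proof of Theorem A}]
We check the hypotheses of Lemma \ref{interpolation} for $\psi=\log g_A$. Let $k$ be the first stage of phase $i$. By \eqref{lower}, $\psi(32C_i)\geq T_k\geq\Phi_i$. By Lemma \ref{costs}, $\psi(DR_i)\geq\Phi_i$ for a constant $D$.

Now let $n=R_i$. All stages from $k$ on have delay at least $n$, so Proposition \ref{upper} applies. By Lemma \ref{parameters}(2),(3), the sum appearing in it is at most:
$$ T_k+(\log n)^{O(1)}\leq\Phi_i+(\log n)^{O(1)}. $$
A stage $k'\geq1$ of level at most $J$ satisfies $(\log T_{k'})^E\leq2^J=O(n)$. By Lemma \ref{parameters}(2), we can therefore take $\mu=O(n^{3/E})$ and $\log M^*=O(n^{1/E})$. Thus, for $i\gg1$:
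$$ \psi(R_i)\leq\Phi_i+O\big(R_i^{\alpha+4/E}\big)\leq\Phi_i+R_i^\beta. $$
Lemma \ref{interpolation} gives $g_A(n)\sim f(n)\exp(n^\beta)$.

The Rees algebra $\bigoplus_{n\geq0}V^n\tau^n\subseteq A[\tau]$ is a connected graded domain generated in degree one. Its growth lies between $g_A(n)$ and $(n+1)g_A(n)$, and both are equivalent to $f(n)\exp(n^\beta)$.
\end{proof}

\begin{proof}[{Proof of Corollary \ref{char}}]
Each of the first two conditions implies the next. We may assume that $\beta<1$. If $g\sim f$ with $f$ non-decreasing and submultiplicative, then $g(n)\sim g(n)\exp(n^\beta)\sim f(n)\exp(n^\beta)$, and Theorem A applies.
\end{proof}

\section{Domains whose growth is not the growth of a group}

Let $v(n)=|B(n)|$ be the size of the ball of radius $n$ in a finitely generated group. We recall the standard covering argument, in Ruzsa's form; see \cite{Tao}. Choose a maximal set $\Omega\subseteq B(3n)$ such that the sets $gB(n)$, $g\in\Omega$, are disjoint. Then $|\Omega|\leq v(4n)/v(n)$ and $B(3n)\subseteq\Omega B(2n)$. By induction $B((m+2)n)\subseteq\Omega^mB(2n)$, so:
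\begin{equation}\label{covering}
v(mn)\leq v(2n)\left(\frac{v(4n)}{v(n)}\right)^m.
\end{equation}

\begin{proof}[{Proof of Theorem B}]
For $k\geq1$ and $x\geq0$, let $u_k(x)$ be the minimum of $2$ and of the numbers $a+k\max\{x-a,0\}$, $a=0,1,2,\dots$. This function is non-decreasing and subadditive. It satisfies $u_k(x)\leq kx$, it equals $1$ on $[1/k,1]$, and $u_k(2)=2$. Take a very rapidly increasing sequence $n_k$, with $n_k$ divisible by $k!$, and define $f$ by:
$$ \log f(n)=\sum_{k\geq1}n_k^{0.9}\,u_k(n/n_k). $$
Then $f$ is non-decreasing, submultiplicative and subexponential. For $n\leq n_k$ the terms other than the $k$-th sum to $O(n_k^{0.8})$. So $\varphi(n)=\log f(n)+n^{0.8}$ satisfies:
$$ \varphi(n)=n_k^{0.9}+O(n_k^{0.8})\ \text{ for }\ n_k/k\leq n\leq n_k,\qquad \varphi(2n_k)\geq2n_k^{0.9}. $$
By Theorem A there is a domain $A$ with $g_A\sim2^\varphi$.

Let $v$ be any non-decreasing function equivalent to $2^\varphi$, with an integer constant $C$. For $k\geq4C^2$ and $n=n_k/(4C)$ we get:
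\begin{equation}\label{jump}
\log\frac{v(4n)}{v(n)}=O(n_k^{0.8}),\qquad \log\frac{v(8C^2n)}{v(4n)}\geq n_k^{0.9}-O(n_k^{0.8}).
\end{equation}
For $k\gg1$ this violates \eqref{covering} with $m=8C^2$, so $v$ is not the growth function of a group.
\end{proof}

\begin{rem}\label{tripling}
If a finite subset $W$ of a group satisfies $|W^3|\leq K|W|$ with $K\geq2$, then $|W^m|\leq K^{O_m(1)}|W|$ \cite{Tao}. Lecouvey \cite{Lec} proved estimates of this kind for subspaces of fields. They fail in division rings. The domain $A$ above has subexponential growth, so it is an Ore domain. Apply \eqref{jump} to $v=g_A$ and take $W=V^n$. For the fixed exponent $m=8C^2$, the ratio $\dim W^m/\dim W$ exceeds any given power of $2\dim W^3/\dim W$ once $k$ is large.
\end{rem}

\end{document}
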